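\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\ii{\mathbf{i}}
\def\ket#1{\vert #1\rangle}
\def\bra#1{\langle #1\vert}
\def\av#1{\left\langle #1\right\rangle}
\def\eN{\mathsf{N}}
\def\eS{\mathsf{S}}
\def\eE{\mathsf{E}}
\def\eW{\mathsf{W}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\crn}{cor}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Li}{Li}

\title[Local statistics of the five-vertex model]{Grothendieck polynomials and local statistics\\ of the five-vertex model}
\author{Claude}
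\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the local statistics of the five-vertex model for every corner weight and every slope in its liquid phase.
The model is not free-fermionic, but its wave functions on any staircase are determinants, which can be written as expectation values of fermions separated by a twisting operator, as in Iwao's presentation of Grothendieck polynomials.
From these determinants we prove that the Perron--Frobenius states on cylinders have an infinite-volume limit, in which the probability of each pattern in an $a\times b$ rectangle is a determinant of size $a+b+1$ with elementary entries.
The same determinant gives the steady state of TASEP biased towards large currents.

\smallskip
\noindent\textbf{Keywords.} Five-vertex model, Grothendieck polynomials, free fermions, Gibbs measures, TASEP
\end{abstract}
\maketitle

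\section{Introduction}

A configuration of the \textit{five-vertex model} is a family of vertex-disjoint bi-infinite paths on $\ZZ^2$ that move up and to the right.
A vertex at which a path turns is a \textit{corner} and has weight $r>0$.
Every other vertex has weight $1$.
A \textit{Gibbs measure} is a law on configurations whose conditional distribution in any finite region, given the rest, is proportional to the product of the weights.
The \textit{slope} $(s,t)$ of a translation-invariant measure is the pair of densities of occupied vertical and horizontal edges.

For $r=1$ the configurations are lozenge tilings, and the probability of any local pattern is a determinant \cite{Ke,KOS}.
For $r\neq1$ the paths interact.
The Bethe ansatz gives the free energy and the phase diagram \cite{NK,HWKK}.
De Gier, Kenyon and Watson \cite{dGKW} found the surface tension and the limit shapes (see also \cite{KP}).
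In their description the liquid phase consists of the slopes with
\begin{equation}\label{eq:liquid}
s,t>0,\qquad s+t<1,\qquad (1-r^2)st<r^2(1-s-t).
\end{equation}

To our knowledge, the problem of computing the probabilities of general local patterns in this phase has remained open.
The closest results concern one row of the lattice.
Motegi and Sakai \cite{MS} identified the wave functions on a row with Grothendieck polynomials and proved a Cauchy identity for them.
Determinant formulas for particular correlations on a ring are known for TASEP \cite{MSS} and for the related phase model \cite{BIK}.
Kenyon expressed certain five-vertex distributions as tilted biorthogonal ensembles; Gavrilova and Petrov \cite[\S1.3]{GP} describe this approach, and name complex weights and the Bethe equations among the obstacles to its asymptotic analysis.
Recent work treats the model on a rectangle \cite{dGKWZ} and its boundary correlations \cite{CMMOP}.
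For the XXZ chain, local correlations are known as multiple integrals \cite{JMMN,KMT}.

In this paper we solve the problem for all $r$ and all slopes \eqref{eq:liquid}.
We write our determinantal wave functions in the form of Iwao's presentation \cite{Iw} of Grothendieck polynomials, in which an operator $e^{\Theta}$ is inserted between consecutive free fermions.
We attach such fermions to all edges of the lattice.
Iwao's straightening rule then says that two paths cannot meet at a vertex.
We obtain wave functions and a Cauchy identity on arbitrary staircases, and so gain access to two-dimensional patterns.
The results are as follows.
\begin{enumerate}
\item For each slope \eqref{eq:liquid}, the Perron--Frobenius states on cylinders, with a suitable density and field, converge to a translation-invariant Gibbs measure of that slope. The probability of a pattern $\omega$ in an $a\times b$ rectangle is
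\[
\frac{\pi}{\theta}\,r^{\crn(\omega)}\det\left(\mathbf 1_{p=q\text{ vacant}}+\frac1{2\pi\ii}\int_{\bar z_0}^{z_0}B_p(z)A_q(z)\,dz\right)_{1\leq p,q\leq a+b+1}
\]
(Theorem \ref{thm:main} and Proposition \ref{prop:slopes}). Here $\crn(\omega)$ is the number of corners, the point $z_0$ and the angle $\theta$ parametrize the slope, and $A_p,B_p$ are explicit rational functions read off from the boundary of $\omega$.
\item On one row, the measure is a deformation of the discrete sine process (Section \ref{sec:app1}).
\item This deformation is also the infinite-volume steady state of TASEP with any positive bias on the current (Theorem \ref{thm:tasep}).
\end{enumerate}
We do not treat slopes outside \eqref{eq:liquid}, and we do not prove that the limiting measures are ergodic or unique for their slope.

\subsection{Organization of the paper}
Section \ref{sec:fermions} introduces the fermions and the operator $e^\Theta$.
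In Section \ref{sec:wave} we define the wave functions and prove their two basic identities.
Section \ref{sec:cyl} identifies them with the Perron--Frobenius vectors on a cylinder and derives an exact formula in finite volume.
We take the limit in Section \ref{sec:limit}.
Sections \ref{sec:app1} and \ref{sec:app2} contain the applications.

\section{Free fermions}\label{sec:fermions}

\subsection{Preliminaries}
Throughout, $\ii=\sqrt{-1}$, logarithms and arguments are principal, and
\[
\beta=r^2-1,\qquad w=w(z)=1+\beta z .
\]
Fix $z_1,\dots,z_n\in\CC$ with $w(z_i)\neq0$.
Let $\psi_i,\psi_i^\ast$ $(1\leq i\leq n)$ be free fermions:
\[
[\psi_i,\psi_j]_+=[\psi^\ast_i,\psi^\ast_j]_+=0,\qquad [\psi_i,\psi_j^\ast]_+=\delta_{i,j}.
\]
They act on the exterior algebra generated by the $\psi_i$ from a vacuum $\ket0$ with $\psi_i^\ast\ket0=0$.
Let $\bra n$ take the coefficient of $\psi_1\cdots\psi_n\ket0$.
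For a function $f$ we put $\psi(f)=\sum_if(z_i)\psi_i$.
Then $\psi(f)^2=0$ and
\[
\bra n\psi(f_1)\cdots\psi(f_n)\ket0=\det(f_j(z_i))_{1\leq i,j\leq n}.
\]

\subsection{The operator $e^\Theta$}
Let $\Theta=\sum_i\log w(z_i)\,\psi_i\psi_i^\ast$.
It satisfies $e^\Theta\ket0=\ket0$ and
\begin{equation}\label{eq:conj}
e^{\Theta}\psi(f)e^{-\Theta}=\psi(wf).
\end{equation}
This is the relation $e^\Theta\psi_me^{-\Theta}=\psi_m+\beta\psi_{m+1}$ of \cite{Iw}, with the $m$-th mode replaced by $\psi(z^m)$.
We write
\begin{align*}
[f_1,\dots,f_n]_\pm&:=\bra n e^{\pm\Theta}\psi(f_1)e^{\pm\Theta}\psi(f_2)\cdots e^{\pm\Theta}\psi(f_n)\ket0\\
&=\det\left(f_j(z_i)w(z_i)^{\pm j}\right)_{1\leq i,j\leq n}.
\end{align*}
If $f_j=z^{\lambda_j+n-j}$, then $[f_1,\dots,f_n]_+$ is the Grothendieck polynomial $G_\lambda(z_1,\dots,z_n)$ multiplied by $\prod_iw(z_i)\prod_{i<j}(z_i-z_j)$.
Iwao's straightening rule takes the following form.

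\begin{lemma}\label{lem:straight}
$\psi(f)e^{-\Theta}\psi(wf)=0$ and $\psi(wf)e^{\Theta}\psi(f)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:conj}, these operators equal $\psi(f)^2e^{-\Theta}$ and $\psi(wf)^2e^{\Theta}$.
\end{proof}

\subsection{Bordered determinants}
Let $M$ be an $n\times n$ matrix, and let $\Phi,\bar\Phi$ be $n\times m$ matrices with columns $\Phi_j,\bar\Phi_j$.
A bar on a function or a matrix does not mean complex conjugation.
We write $f\otimes f'$ for the rank-one matrix $f{f'}^{T}$, and define $\mathcal D(M;\Phi,\bar\Phi)$ as the coefficient of $\epsilon^m$ in $\det(M+\epsilon\sum_j\Phi_j\otimes\bar\Phi_j)$.
The Laplace expansion gives
\begin{equation}\label{eq:laplace}
\begin{aligned}
\mathcal D(M;\Phi,\bar\Phi)&=\sum_{|I|=|J|=m}(-1)^{\sum I+\sum J}\det\Phi_I\,\det\bar\Phi_J\,\det M_{I^c,J^c}\\
&=(-1)^m\det\begin{pmatrix}M&\Phi\\ \bar\Phi^T&0\end{pmatrix},
\end{aligned}
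\end{equation}
where $\Phi_I$ is the submatrix with rows in $I$.
Row and column operations in the last expression prove the following.

\begin{lemma}\label{lem:border}
$\mathcal D(M;\Phi,\bar\Phi)$ is unchanged if a matrix $\Phi_j\otimes f$ or $f\otimes\bar\Phi_j$ is added to $M$.
\end{lemma}

\section{Wave functions on staircases}\label{sec:wave}

\subsection{Definition}
A \textit{staircase} is a sequence of faces of $\ZZ^2$ in which each step goes to the right or down.
A step to the right crosses a vertical edge, and a step down crosses a horizontal edge.
The edges crossed by a staircase are thus linearly ordered.

Fix a face $g_0$. For the face $g=g_0+(x,-y)$ put
\[
\chi_g=z^x\left(\frac{w}{1-z}\right)^y .
\]
For an edge $e$, let $g$ be the face on its left if $e$ is vertical, and the face above it if $e$ is horizontal. We set
\begin{equation}\label{eq:phi}
(\phi_e,\bar\phi_e)=
\begin{cases}
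\left(\chi_g,\ \dfrac1{z\chi_g}\right),& e\text{ vertical},\\[3mm]
\left(\dfrac{r\chi_g}{1-z},\ \dfrac{r}{w\chi_g}\right),& e\text{ horizontal}.
\end{cases}
\end{equation}
Assume that $z_i\neq0,1$.
For a set $\sigma=\{e_1<\dots<e_n\}$ of edges crossed by a staircase, the \textit{wave functions} are
\[
\Psi(\sigma)=[\phi_{e_1},\dots,\phi_{e_n}]_-,\qquad
\bar\Psi(\sigma)=[\bar\phi_{e_1},\dots,\bar\phi_{e_n}]_+ .
\]

\subsection{The vertex relation}
Let $v$ be a vertex with incoming edges $\eW,\eS$ and outgoing edges $\eN,\eE$.
Let $\Gamma^-$ be a staircase that crosses $\eW$ and then $\eS$, and let $\Gamma^+$ be the staircase that crosses $\eN$ and then $\eE$ instead.
For sets of edges $\sigma$ on $\Gamma^-$ and $\sigma'$ on $\Gamma^+$, let $\wt_v(\sigma,\sigma')$ be the weight of $v$ if the two sets agree away from $v$ and form an allowed vertex at $v$, and $0$ otherwise.

\begin{prop}\label{prop:vertex}
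We have
\[
\Psi(\sigma)=\sum_{\sigma'}\wt_v(\sigma,\sigma')\Psi(\sigma'),\qquad
\bar\Psi(\sigma')=\sum_{\sigma}\bar\Psi(\sigma)\wt_v(\sigma,\sigma').
\]
In particular, $\Psi(\sigma)=0$ if $\eW,\eS\in\sigma$, and $\bar\Psi(\sigma')=0$ if $\eN,\eE\in\sigma'$.
\end{prop}
\begin{proof}
Let $\chi$ be the function of the face to the north-west of $v$. By \eqref{eq:phi},
\begin{align*}
(\phi_\eW,\phi_\eS,\phi_\eN,\phi_\eE)&=\frac{\chi}{1-z}\,(r,\ w,\ 1-z,\ rz),\\
(\bar\phi_\eW,\bar\phi_\eS,\bar\phi_\eN,\bar\phi_\eE)&=\frac{1}{zw\chi}\,(rz,\ 1-z,\ w,\ r).
\end{align*}
Since $w=1-z+r^2z$, it follows that
\[
\phi_\eW=\phi_\eE+r\phi_\eN,\quad \phi_\eS=\phi_\eN+r\phi_\eE,\quad
\bar\phi_\eE=\bar\phi_\eW+r\bar\phi_\eS,\quad \bar\phi_\eN=\bar\phi_\eS+r\bar\phi_\eW .
\]
By linearity, this proves the case of one path at $v$.
The case of no path is trivial.
For two paths the weights vanish, and so do the wave functions, by Lemma \ref{lem:straight} and the equations $r\phi_\eS=w\phi_\eW$, $r\bar\phi_\eN=w\bar\phi_\eE$.
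\end{proof}

\subsection{A Cauchy identity}
For a face $g$ and an integer $j$, put
\[
Q_{g,j}(z,\zeta)=\frac{\chi_g(z)w(z)^{-j}}{\chi_g(\zeta)w(\zeta)^{-j}} .
\]
If a staircase steps from $g$ to $g'$ across the edge $e$, a direct computation gives
\begin{align}
\frac{Q_{g',j}-Q_{g,j}}{z-\zeta}&=(\phi_ew^{-j})(z)\,(\bar\phi_ew^{j})(\zeta),\label{eq:step1}\\
\frac{Q_{g,j}-Q_{g,j-1}}{z-\zeta}&=-\beta\,(\chi_gw^{-j})(z)\,(\chi_g^{-1}w^{j-1})(\zeta).\label{eq:step2}
\end{align}
For a horizontal edge, \eqref{eq:step1} follows from $w(z)(1-\zeta)-w(\zeta)(1-z)=r^2(z-\zeta)$.

For a staircase contained in one row, the next proposition is essentially the Cauchy identity of \cite{MS}.

\begin{prop}\label{prop:cauchy}
Fix a staircase from a face $h$ to a face $h'$, and integers $k\geq0$, $m\geq1$. Then
\begin{multline*}
\sum_{e_1<\dots<e_m}\det\left((\phi_{e_j}w^{-k-j})(z_i)\right)\det\left((\bar\phi_{e_j}w^{k+j})(\zeta_i)\right)\\
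=\det\left(\frac{Q_{h',k+m}(z_i,\zeta_l)-Q_{h,k+1}(z_i,\zeta_l)}{z_i-\zeta_l}\right)_{1\leq i,l\leq m},
\end{multline*}
where the sum is over sets of $m$ edges crossed by the staircase.
The entries on the right are extended continuously to $z_i=\zeta_l$.
\end{prop}
\begin{proof}
Let $M_{g,j}$ be the $m\times m$ matrix with entries $(Q_{g,k+j}-Q_{h,k+1})/(z-\zeta)$ at $(z_i,\zeta_l)$.
We use induction on the length of the staircase, for all $m$ at once.
If the length is $0$, then $M_{h,m}$ has rank at most $m-1$ by \eqref{eq:step2}, and both sides vanish.

Otherwise let the last step go from $g$ to $h'$ across $e$.
Put $\Phi=\phi_ew^{-k-m}$ and $\bar\Phi=\bar\phi_ew^{k+m}$, evaluated at the $z_i$ and the $\zeta_l$ respectively.
By \eqref{eq:step1} we have $M_{h',m}=M_{g,m}+\Phi\otimes\bar\Phi$, so
\[
\det M_{h',m}=\det M_{g,m}+\mathcal D(M_{g,m};\Phi,\bar\Phi).
\]
By induction, the first term is the sum over the sets that do not contain $e$.
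By \eqref{eq:step2},
\[
M_{g,m}-M_{g,m-1}=-\beta\,\chi_gw^{-k-m}\otimes\chi_g^{-1}w^{k+m-1}.
\]
The first factor is $\Phi$ if $e$ is vertical, and the second is $\bar\Phi/r$ if $e$ is horizontal.
In either case Lemma \ref{lem:border} replaces the second term by $\mathcal D(M_{g,m-1};\Phi,\bar\Phi)$.
Expand it by \eqref{eq:laplace}, and apply the induction hypothesis to the minors of size $m-1$ (which are $1$ if $m=1$).
The result is the sum over the sets with $e_m=e$, with both determinants expanded along their last columns.
\end{proof}

\section{The model on a cylinder}\label{sec:cyl}

\subsection{Definition of $\PP_{L,n,u}$}
Put $\varpi=(L,-L)$, and consider configurations that are invariant under translation by $\varpi$.
Weights and edges are counted per period.
Every periodic staircase crosses the same number $n$ of occupied edges.
We fix $0<n<L$ and a \textit{field} $u>0$, and multiply the weight of each vertex by $u^{1/2}$ for each occupied horizontal edge at it.

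The $2L$ edges between two consecutive antidiagonals form a \textit{zigzag}.
A \textit{state} is a set of $n$ edges of a zigzag, no two of which share an endpoint.
For states $\sigma,\sigma'$ on a fixed zigzag, let $T(\sigma,\sigma')$ be the product of the weights on the antidiagonal between $\sigma$ and $\sigma'+(1,0)$.

\begin{lemma}
The transfer matrix $T$ is primitive.
\end{lemma}
\begin{proof}
Record an edge by the value of $x-y$ at its midpoint.
The states become the sets of $n$ pairwise non-adjacent points on a cycle of length $2L$.
A path that turns keeps its position.
A path that goes straight moves by $+1$ if it is horizontal and by $-1$ if it is vertical.
Hence all paths can wait for any number of steps, and after waiting at most once we can move a single path in either direction, provided that the result is a state.
As $n<L$, these moves connect all states.
\end{proof}

Consider the Boltzmann measure on the region $|x+y|\leq K$ with given boundary states.
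By the Perron--Frobenius theorem, it has a limit $\PP_{L,n,u}$ as $K\to\infty$.
In this limit, the probability of a configuration between two zigzags is proportional to its weight times the left and right Perron vectors of $T$ at its two ends.
The limit does not depend on the boundary states or on how the two ends recede, so it is invariant under $\ZZ^2$.

\subsection{Bethe roots}
Let $\HH$ be the upper half-plane and $\Omega=\CC\setminus((-\infty,0]\cup[1,\infty))$.
For $0<\rho<1$ we define on $\Omega$
\[
F(z)=F_\rho(z)=\log z-\log(1-z)+(1-\rho)\log w(z).
\]

\begin{lemma}\label{lem:roots}
If $|\im\xi|<\pi\rho$, the equation $F(z)=\xi$ has exactly one solution in $\Omega$, and $F'\neq0$ there.
\end{lemma}
\begin{proof}
On $(0,1)$ we have $F'=1/z+1/(1-z)+(1-\rho)\beta/w>0$, because $\beta>-1$.
Thus $F$ maps $(0,1)$ bijectively onto $\RR$.
The function $\im F$ is bounded and harmonic on $\HH$.
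Its boundary value is $0$ on $(0,1)$, and is one of $\pi\rho$, $\pi$, $\pi(2-\rho)$ at the other real points, except for $0,1,-1/\beta$.
In particular $\im F>0$ on $\HH$.
At the exceptional points and at $\infty$ we have $|\re F|\to\infty$, except that $F\to\pi\ii$ at $\infty$ when $\beta=0$.

It follows that $F:\HH\cap F^{-1}(S)\to S$ is proper, where $S=\{0<\im\xi<\pi\rho\}$.
The number of solutions in $\HH$, with multiplicity, is therefore constant on $S$.
As $\xi\to0$ in $S$, solutions can accumulate only at the simple zero of $F$ in $(0,1)$, so this number is $1$.
The lower half-plane is handled by $F(\bar z)=\overline{F(z)}$.
\end{proof}

Take $\rho=n/L$ and $c\in\RR$.
From now on $z_1,\dots,z_n$ are the points of $\Omega$ defined by
\begin{equation}\label{eq:roots}
F(z_i)=c+\frac{\pi\ii(2i-n-1)}{L}.
\end{equation}
They are distinct, and their set is closed under conjugation.
By the implicit function theorem and uniqueness, they depend continuously on $(\beta,c)\in(-1,\infty)\times\RR$.
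Note that
\begin{equation}\label{eq:bethe}
e^{LF}=\frac{\chi_{g+\varpi}}{\chi_g}\,w^{-n},\qquad e^{LF(z_i)}=(-1)^{n-1}e^{Lc}.
\end{equation}
We define the field $u>0$ by
\begin{equation}\label{eq:field}
\log u=c+\frac1L\sum_{i=1}^n\log w(z_i).
\end{equation}

\subsection{Free-fermionic expression of $\PP_{L,n,u}$}
We identify the Perron vectors by a continuity argument of the kind introduced by Yang and Yang \cite{YY}.

\begin{prop}\label{prop:measure}
Let $u$ be given by \eqref{eq:field}.
Let $\Gamma^-,\Gamma^+$ be staircases from $g_0$ to $g_0+\varpi$, with $\Gamma^-$ weakly below $\Gamma^+$.
Let $\omega$ be a configuration on and between them, with sets $\sigma,\sigma'$ of $n$ occupied edges on $\Gamma^-,\Gamma^+$. Then
\[
\PP_{L,n,u}(\omega)=\mathcal N^{-1}\,r^{\crn(\omega)}\,\bar\Psi(\sigma)\Psi(\sigma'),
\]
where $\mathcal N\neq0$ does not depend on $\Gamma^\pm$ or $\omega$.
\end{prop}
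\begin{proof}
By \eqref{eq:bethe} and \eqref{eq:field}, a cyclic permutation of the columns gives
\begin{equation}\label{eq:cyclic}
[\phi_{e_2},\dots,\phi_{e_n},\phi_{e_1+\varpi}]_-=u^L\,[\phi_{e_1},\dots,\phi_{e_n}]_- .
\end{equation}
The same holds for $\bar\Psi$ with $u^{-L}$ in place of $u^L$.
Let $x(\sigma)$ be the sum of the abscissae of the midpoints of the edges in $\sigma$, and put
\[
V(\sigma)=u^{-x(\sigma)}\Psi(\sigma),\qquad \bar V(\sigma)=u^{x(\sigma)}\bar\Psi(\sigma).
\]
By \eqref{eq:cyclic}, these are functions of a periodic set of edges on a periodic staircase, independent of where the period is cut.
They satisfy the relations of Proposition \ref{prop:vertex} for the weights with field $u$.

Apply these relations at all vertices of an antidiagonal.
A set of edges of a zigzag that is not a state contributes nothing, since either its weight or its wave function vanishes.
Translation by $(1,0)$ multiplies $\phi_e$ by $z$ and $\bar\phi_e$ by $z^{-1}$.
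Hence, on states,
\[
TV=\Lambda V,\qquad \bar VT=\Lambda\bar V,\qquad \Lambda=\prod_{i=1}^n\frac u{z_i}.
\]
Both vectors are nonzero.
Indeed, on the state formed by the vertical edges $e+j(1,-1)$, $0\leq j<n$, each is a nonzero multiple of the Vandermonde determinant of the numbers $z_i/(1-z_i)$.

We claim that $\Lambda$ is the Perron eigenvalue.
The latter is simple, and both are continuous in $(\beta,c)$.
So the set of parameters where they agree is open and closed, and it suffices to treat $\beta=0$.
In that case $z_i/(1-z_i)=e^{c+\pi\ii(2i-n-1)/L}$ and $\phi_\eW=\phi_\eS$ at each vertex.
If the edges of a state enter vertices with abscissae $x_1<\dots<x_n<x_1+L$, then $\Psi$ is a constant multiple of
\[
e^{c(x_1+\dots+x_n)}\prod_{j<l}\sin\frac{\pi(x_l-x_j)}{L}>0 .
\]
This proves the claim. Thus $V$ and $\bar V$ are multiples of the Perron vectors.

Finally, choose one zigzag below $\Gamma^-$ and one above $\Gamma^+$.
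The probability of a configuration between them is proportional to its weight times $\bar V$ and $V$ at the two ends.
By Proposition \ref{prop:vertex}, summing over the vertices outside $\omega$ moves $\bar V$ to $\Gamma^-$ and $V$ to $\Gamma^+$.
The weight of $\omega$ is $r^{\crn(\omega)}u^{x(\sigma')-x(\sigma)}$, so the powers of $u$ cancel.
\end{proof}

\subsection{Determinant formula for a pattern}\label{sec:pattern}
Let $a,b\geq0$.
Let $\partial^-$ be the staircase from $g_0$ with $b$ steps down followed by $a$ steps to the right.
Let $\partial^+$ be the staircase from $g_0$ with $a$ steps to the right followed by $b$ steps down.
They enclose a rectangle of $a\times b$ vertices.
A \textit{pattern} $\omega$ is a configuration on the edges crossed by or lying between $\partial^\pm$.
If $ab=0$, the two staircases coincide and a pattern is any subset of their edges.
Every local event is a finite disjoint union of patterns.

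We attach indices $p=1,\dots,a+b+1$ to $\partial^-$.
The first $b$ are the edges of the left side, from top to bottom.
The index $b+1$ is an extra one, and is always declared vacant.
The last $a$ are the edges of the bottom side, from left to right.
Define $Y_p,A_p,B_p$ by the following table, in which $X_p=Y_1\cdots Y_{p-1}$:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c}
p&Y_p&A_p&B_p\\ \hline
\text{left, vacant}&w/(1-z)&-rX_p/(1-z)&r/(wX_p)\\
\text{left, occupied}&1/(1-z)&\Phi_j&r/X_p\\
p=b+1&1/w&\beta X_p/w&1/X_p\\
\text{bottom, vacant}&z&-X_p&1/(zX_p)\\
\text{bottom, occupied}&z/w&\Phi_j&1/(zX_p)
\end{array}
\end{equation}
In the second and last lines, $p$ is the $j$-th occupied index, and $\Phi_j=\phi_{e'_j}w^{-j}$, where $e'_j$ is the edge by which the corresponding path leaves. Explicitly,
\[
\Phi_j=
\begin{cases}
z^{x-1}w^{-j},&e'_j\text{ is the $x$-th top edge from the left},\\
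rz^aw^{y-1-j}(1-z)^{-y},&e'_j\text{ is the $y$-th right edge from the top}.
\end{cases}
\]
For a function $f$ on $\Omega$ we put
\[
\av f_L=\frac1L\sum_{i=1}^n\frac{f(z_i)}{F'(z_i)} .
\]

\begin{prop}\label{prop:finite}
Let $a+b<n<L$, and let $u$ be given by \eqref{eq:field}. Then
\[
\PP_{L,n,u}(\omega)=\frac{r^{\crn(\omega)}}{1+\av{\beta/w}_L}\det\left(\mathbf 1_{p=q\text{ \rm vacant}}+\av{B_pA_q}_L\right)_{1\leq p,q\leq a+b+1}.
\]
\end{prop}
\begin{proof}
Let $\omega$ have $m$ paths, entering through $e_1<\dots<e_m$, and put $\bar\Phi_j=\bar\phi_{e_j}w^j$.
Let $g_1$ be the common last face of $\partial^\pm$.
Extend both by the same staircase $\Gamma$ from $g_1$ to $g_0+\varpi$.
By Proposition \ref{prop:measure}, we must sum $\bar\Psi(\sigma)\Psi(\sigma')$ over the positions of the other $n-m$ occupied edges on $\Gamma$.
Expand both determinants along their first $m$ columns, and apply Proposition \ref{prop:cauchy} with $k=m$ to the complementary minors.
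By \eqref{eq:laplace}, the sum is $\mathcal D(M;\Phi,\bar\Phi)$, where $M$ is the matrix of values at $(z_i,z_l)$ of
\[
\frac{Q_{g_0+\varpi,n}-Q_{g_1,m+1}}{z-\zeta}
=\frac{e^{LF(z)-LF(\zeta)}-1}{z-\zeta}-\frac{X(z)/X(\zeta)-1}{z-\zeta}.
\]
Here $X=\chi_{g_1}w^{-m-1}=Y_1\cdots Y_{a+b+1}$.
By \eqref{eq:bethe}, the first term gives the diagonal matrix $D=\operatorname{diag}(LF'(z_i))$.
The second telescopes:
\[
\frac{X(z)/X(\zeta)-1}{z-\zeta}=\sum_p\frac{X_p(z)}{X_p(\zeta)}\cdot\frac{Y_p(z)/Y_p(\zeta)-1}{z-\zeta}.
\]
For the five lines of \eqref{eq:table}, the last fraction equals
\[
\frac{r^2}{(1-z)w(\zeta)},\qquad\frac1{1-z},\qquad-\frac\beta{w(z)},\qquad\frac1\zeta,\qquad\frac1{w(z)\zeta}.
\]
Thus the $p$-th term is $-A_p(z)B_p(\zeta)$ if $p$ is vacant, and is a function of $z$ times $B_p(\zeta)$ if $p$ is occupied.

Let $p$ be the $j$-th occupied index, and let $g$ be the face from which $\partial^-$ crosses $e_j$.
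Then $X_p=\chi_gw^{1-j}$ on the left side and $X_p=\chi_gw^{-j}$ on the bottom side.
In both cases $B_p=\bar\Phi_j$ by \eqref{eq:phi}.
Lemma \ref{lem:border} therefore removes the occupied terms from $M$.
Hence $\mathcal D(M;\Phi,\bar\Phi)$ is the coefficient of $\epsilon^m$ in
\[
\det\Bigl(D+\sum_p\epsilon_pA_p\otimes B_p\Bigr)=\det D\cdot\det\left(\delta_{p,q}+\epsilon_q\av{B_pA_q}_L\right),
\]
where $\epsilon_p=1$ for vacant $p$ and $\epsilon_p=\epsilon$ for occupied $p$.
This coefficient is $\det D$ times the determinant in the statement.
Taking $a=b=0$, for which the probability is $1$, we obtain $\mathcal N=(1+\av{\beta/w}_L)\det D$.
\end{proof}

\section{The infinite-volume limit}\label{sec:limit}

\subsection{The parameter $z_0$}
As in \cite{dGKW,KP}, we parametrize slopes by ratios of angles.
For $z_0\in\HH$ put
\begin{equation}\label{eq:angles}
\theta=\pi+\arg w(z_0),\qquad s=\frac{\arg z_0}{\theta},\qquad t=\frac{\arg w(z_0)-\arg(1-z_0)}{\theta}.
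\end{equation}
These numbers are positive, since $\beta>-1$.
Moreover $s+t<1$, because $(1-s-t)\theta$ is the angle at $z_0$ of the triangle with vertices $0,1,z_0$.
For $f$ holomorphic on $\Omega$ we write
\[
\av f=\frac1{2\pi\ii}\int_{\bar z_0}^{z_0}f(z)\,dz,
\]
along any path in the simply connected domain $\Omega$. For example,
\begin{equation}\label{eq:basic}
1+\av{\frac\beta w}=\frac\theta\pi,\qquad \av{\frac1z}=\frac{s\theta}\pi,\qquad \av{\frac{r^2}{(1-z)w}}=\frac{t\theta}\pi .
\end{equation}

\begin{prop}\label{prop:slopes}
Every pair $(s,t)$ satisfying \eqref{eq:liquid} is given by \eqref{eq:angles} for some $z_0\in\HH$.
\end{prop}
\begin{proof}
Let $\theta_1=\pi/(1-\min(s,t))$, so that $\pi<\theta_1<2\pi$.
The function
\[
\theta\longmapsto\frac{\sin\theta\,\sin((1-s-t)\theta)}{\sin((1-s)\theta)\,\sin((1-t)\theta)}
\]
is continuous on $(0,\theta_1)$ and tends to $-\infty$ at $\theta_1$.
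Its limit at $0$ is $\frac{1-s-t}{(1-s)(1-t)}$, which exceeds $-\beta$ by \eqref{eq:liquid}.
Choose $\theta$ at which it equals $-\beta$, and put
\[
z_0=e^{\ii s\theta}\frac{\sin((1-t)\theta)}{\sin((1-s-t)\theta)} .
\]
The identity $\sin(x-y)-e^{\ii y}\sin x=-e^{\ii x}\sin y$ gives
\[
1-z_0=-e^{\ii(1-t)\theta}\frac{\sin(s\theta)}{\sin((1-s-t)\theta)},\qquad
w(z_0)=-e^{\ii\theta}\frac{\sin(s\theta)}{\sin((1-s)\theta)} .
\]
All sines in the last two displays are positive, and \eqref{eq:angles} follows.
\end{proof}

\subsection{Local statistics}
Let $\rho=s+t$ and $F=F_\rho$.
Then $\im F(z_0)=\pi\rho$ by \eqref{eq:angles}.
We define a field $u(z_0)>0$ by
\begin{equation}\label{eq:u0}
\log u(z_0)=\re F(z_0)+\av{F'\log w}.
\end{equation}

\begin{thm}\label{thm:main}
Let $r>0$ and $z_0\in\HH$.
Suppose that $L\to\infty$, $n/L\to s+t$ and $u\to u(z_0)$.
Then $\PP_{L,n,u}$ converges weakly to a translation-invariant Gibbs measure $\mu_{z_0}$ of slope $(s,t)$.
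For every pattern $\omega$ in an $a\times b$ rectangle,
\begin{equation}\label{eq:main}
\mu_{z_0}(\omega)=\frac\pi\theta\,r^{\crn(\omega)}\det\left(\mathbf 1_{p=q\text{ \rm vacant}}+\av{B_pA_q}\right)_{1\leq p,q\leq a+b+1},
\end{equation}
with $A_p,B_p$ given by \eqref{eq:table}.
\end{thm}
\begin{proof}
Put $c_0=\re F(z_0)$.
Every value slightly below $F(z_0)$ has a preimage near $z_0$, and would have at least two if $F'(z_0)=0$.
By Lemma \ref{lem:roots}, we conclude that $F'(z_0)\neq0$ and that the local inverse at $z_0$ agrees with the inverse in that lemma.
So this inverse extends holomorphically to a neighbourhood of the closed segment $c_0+\ii[-\pi\rho,\pi\rho]$, and sends its ends to $\bar z_0$ and $z_0$.

By the implicit function theorem, for $\rho'$ near $\rho$ there is a holomorphic inverse $Z_{\rho'}$ of $F_{\rho'}$ on a fixed neighbourhood of the segment.
It takes values in $\Omega$ and depends continuously on $\rho'$.
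By uniqueness, for large $L$ and $c$ near $c_0$, the roots \eqref{eq:roots} are values of $Z_{n/L}$.
Therefore $\av f_L$ is a Riemann sum with step $2\pi\ii/L$, and
\begin{equation}\label{eq:riemann}
\av f_L\longrightarrow\frac1{2\pi\ii}\int_{c-\pi\ii\rho}^{c+\pi\ii\rho}f(Z_\rho(\xi))Z_\rho'(\xi)\,d\xi
\end{equation}
uniformly for $c$ near $c_0$.
At $c=c_0$ the limit is $\av f$.

In the same way, the right side of \eqref{eq:field} converges uniformly near $c_0$ to
\[
U(c)=c+\frac1{2\pi\ii}\int_{c-\pi\ii\rho}^{c+\pi\ii\rho}\log w(Z_\rho(\xi))\,d\xi .
\]
We have $U(c_0)=\log u(z_0)$ and
\begin{equation}\label{eq:Uprime}
U'(c_0)=1+\frac{\log w(z_0)-\log w(\bar z_0)}{2\pi\ii}=\frac\theta\pi>0 .
\end{equation}
By the intermediate value theorem, for large $L$ the given field $u$ satisfies \eqref{eq:field} with some $c=c_L$, and $c_L\to c_0$.
Proposition \ref{prop:finite}, \eqref{eq:riemann} and \eqref{eq:basic} now show that the probability of each pattern converges to \eqref{eq:main}.

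The space of configurations is compact, so the measures converge weakly, and the limit is translation invariant.
In every rectangle the determinant depends only on the boundary edges of $\omega$, which gives the Gibbs property.
For a single occupied edge, the two functions $A_p$ are proportional, and a column operation reduces the determinant to $\av{\phi_e\bar\phi_e}$.
By \eqref{eq:basic}, the slope is $(s,t)$.
\end{proof}

\begin{rem}
Each $B_pA_q$ is a constant times a Laurent monomial in $z$, $1-z$ and $w$, so the entries are elementary functions of $z_0$ and $\bar z_0$.
For $r=1$ we have $w=1$ and $\theta=\pi$, and the integrals are those of the dimer model.
The interaction enters through the factor $\pi/\theta$ and through the exponent of $w$, which records how many paths lie between two boundary edges.
\end{rem}

\section{Application 1: Vertices and rows}\label{sec:app1}

In this section $r\neq1$. The case $r=1$ follows by continuity.

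\begin{example}
Let $a=b=1$, and let one path enter from the bottom and leave to the right. By \eqref{eq:table},
\[
(A_1,A_2,A_3)=\frac{1}{1-z}\left(-r,\ \beta,\ \frac{rz}w\right),\qquad
(B_1,B_2,B_3)=\left(\frac rw,\ \frac{1-z}w,\ \frac{1-z}z\right).
\]
Since $A_1(z)B_1(\zeta)+A_2(z)B_2(\zeta)=-1/(1-z)$, the two vacant indices merge into one.
The probability of this corner is
\begin{align*}
\kappa&=\frac{\pi r}\theta\det\begin{pmatrix}1-\av{\frac1{1-z}}&\av{\frac{rz}{(1-z)w}}\\[1mm]-\av{\frac1z}&\av{\frac rw}\end{pmatrix}\\
&=\frac\theta\pi\,st+\frac{r^2}{r^2-1}\cdot\frac{\theta-\pi}\pi\,(1-s-t).
\end{align*}
The edge densities then show that the empty vertex, the vertical line, the horizontal line and the two corners have probabilities $1-s-t$, $s-\kappa$, $t-\kappa$, $\kappa$ and $\kappa$.
\end{example}

Taking $b=0$ in Theorem \ref{thm:main} gives the law of a row.

\begin{cor}\label{cor:row}
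Let $\eta_1,\dots,\eta_a\in\{0,1\}$.
Put $\eta_0=0$, $A_0=\beta/w$ and $B_0=1$.
For $1\leq p\leq a$ put
\[
X_p=z^{p-1}w^{-1-\eta_1-\dots-\eta_{p-1}},\qquad A_p=(2\eta_p-1)X_p,\qquad B_p=\frac1{zX_p}.
\]
Then $a$ consecutive vertical edges of a row have occupation numbers $\eta_1,\dots,\eta_a$ with probability
\begin{equation}\label{eq:row}
\frac\pi\theta\det\bigl((1-\eta_p)\delta_{p,q}+\av{B_pA_q}\bigr)_{0\leq p,q\leq a}.
\end{equation}
\end{cor}

\begin{example}
If all $a\geq1$ edges are occupied, then $A_0=\beta A_1$, and \eqref{eq:row} reduces to the Toeplitz determinant
\[
\frac\pi\theta\det\left(\av{z^{q-p-1}w^{p-q}}\right)_{1\leq p,q\leq a}.
\]
For $a=2$ it equals
\[
s-\frac{s(1-s)\theta}{\pi}-\frac{(\pi-\theta)\sin(s\theta)\sin((1-s)\theta)}{\pi\theta\sin\theta}.
\]
As $\theta\to\pi$ this tends to $s^2-\sin^2(\pi s)/\pi^2$, the value for the discrete sine process.
As $\theta\to0$ it tends to $s^2$, the value for independent edges.
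\end{example}

\section{Application 2: TASEP with a biased current}\label{sec:app2}

Consider $n$ particles on $\ZZ/L\ZZ$, each of which jumps one step to the left at rate $1$ if the target is empty.
Multiply the off-diagonal entries of the generator by $e^\gamma$.
Let $\nu_{L,n,\gamma}$ be the normalized product of the positive left and right eigenvectors of the resulting matrix.
It is the steady state of the process in which long trajectories are reweighted by $e^\gamma$ per jump \cite{CT}.
The eigenvalue was computed in \cite{DL,DA}.
The steady state is uniform for $\gamma=0$, and becomes free-fermionic as $\gamma\to\infty$ \cite{PSS}.
We determine its infinite-volume limit for all $\gamma>0$.

\begin{thm}\label{thm:tasep}
Let $0<\rho<1$ and $\gamma>0$.
There is a unique $\theta\in(0,\pi)$ such that $z_0=e^{\ii\rho\theta}\sin\theta/\sin((1-\rho)\theta)$ satisfies
\begin{equation}\label{eq:gamma}
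\gamma=\frac{\im\Li_2(z_0)+\rho\theta\log|1-z_0|}\pi-\log|z_0|,
\end{equation}
where $\Li_2$ is the dilogarithm.
As $L\to\infty$ with $n/L\to\rho$, the probability under $\nu_{L,n,\gamma}$ that $a$ given consecutive sites have occupation numbers $\eta_1,\dots,\eta_a$ converges to \eqref{eq:row} with $\beta=-1$.
\end{thm}
\begin{proof}
We use the vertical edges of one row, with period $\varpi=(L,0)$, and let $\beta$ vary in $[-1,0]$.
The edge at position $x$ has $\phi=z^x$ and $\bar\phi=z^{-x-1}$.
The weight $r$ does not occur, so Proposition \ref{prop:cauchy} holds for $\beta=-1$ as well.

Replace $F$ by $\log z-\rho\log w$, and the interval $(0,1)$ in the definition of $\Omega$ by $(0,1/|\beta|)$.
On this interval $F'>0$.
The other boundary values of $\im F$ are $\pi$ and $\pi\rho$, and $|\re F|\to\infty$ at the singular points.
Hence Lemma \ref{lem:roots} holds with the same proof.
Define the roots and $u$ by \eqref{eq:roots} and \eqref{eq:field}, using the density $n/L$.
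Then \eqref{eq:bethe} and \eqref{eq:cyclic} remain true.

Let $\mathcal L_\beta$ be the matrix with entry $u^{-1}$ for each allowed jump, and with diagonal entry $-\beta$ times the number of neighbouring pairs of particles.
It is irreducible.
For $u=e^{-\gamma}$, the biased generator is $\mathcal L_{-1}-n$.

Moving the $j$-th particle to the left divides the $j$-th column of $\Psi$ by $z$.
The sum over $j$ of the resulting determinants is $(\sum_iz_i^{-1})\Psi$.
If the move is blocked, the corresponding term is $-\beta\Psi$ by Lemma \ref{lem:straight}, with \eqref{eq:cyclic} used at the cut.
The same holds for $\bar\Psi$ and moves to the right.
Thus $V$ and $\bar V$ are right and left eigenvectors of $\mathcal L_\beta$ with eigenvalue $\sum_iz_i^{-1}$.

On $n$ consecutive particles, both vectors are nonzero multiples of the Vandermonde determinant of the numbers $z_i/w(z_i)$.
At $\beta=0$, $V$ is a multiple of a positive vector, by the same product of sines as before.
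The continuity argument of Proposition \ref{prop:measure} now shows that $\nu_{L,n,\gamma}$ is proportional to $\bar\Psi\Psi$ when $\beta=-1$ and $u=e^{-\gamma}$.
The proofs of Proposition \ref{prop:finite} and Theorem \ref{thm:main} apply with $b=0$.
They give the limit \eqref{eq:row} whenever $z_0\in\HH$ satisfies $\im F(z_0)=\pi\rho$ and $u(z_0)=e^{-\gamma}$.

With $\theta=\pi+\arg(1-z_0)$, the first condition reads $\arg z_0=\rho\theta$.
By the law of sines, it describes the curve in the statement.
Evaluating \eqref{eq:u0} turns the second condition into \eqref{eq:gamma}.
Along the curve $F'\neq0$ and $\im F$ is constant, so $\re F$ is strictly monotone.
By \eqref{eq:Uprime}, so is the right side of \eqref{eq:gamma}.
As $\theta\to\pi$, we have $z_0\to0$ and this quantity tends to $\infty$.
As $\theta\to0$, we have $z_0\to1/(1-\rho)$ and it tends to $0$, because $\im\Li_2(x+\ii0)=\pi\log x$ for $x>1$.
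This proves the existence and uniqueness of $\theta$.
\end{proof}

\end{document}
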